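\documentclass[letterpaper,11pt,abstracton]{scrartcl}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\qed}{\hfill$\diamond$\medskip}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}

\begin{document}

\title{Recognizing Interval Bigraphs is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Rafiey \cite{rafiey} states that connected interval bigraphs with $n$ vertices
and $m$ edges can be recognized in time $O(nm)$. We show that this recognition problem is
NP-complete, so the theorem is false unless $\mathrm{P}=\mathrm{NP}$. The same applies to the
polynomial bound published by M\"uller in 1997. The proof is a short reduction from planar monotone
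rectilinear 3-SAT. We also show, with no complexity assumption, that the algorithm of \cite{rafiey}
is incorrect: one of its permitted runs accepts an explicit bigraph on $30$ vertices that has no
interval representation.
\end{abstract}

\section{Introduction}

By a {\em bigraph} we mean a graph $H$ whose vertices are colored {\em black} and {\em white} so that
every edge joins two different colors. An {\em interval representation} of $H$ gives each vertex $v$
a closed real interval $I(v)$, in such a way that a black vertex and a white vertex are adjacent
exactly when their intervals meet. Nothing is required of two intervals of the same color. If such a
representation exists, $H$ is an {\em interval bigraph}. We write $n$ and $m$ for the numbers of
vertices and edges.

The class goes back to Harary, Kabell and McMorris \cite{hkm}, and its directed counterpart to Sen,
Das, Roy and West \cite{sdrw}. Hell and Huang \cite{hh} gave two characterizations. First, a bigraph
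is an interval bigraph if and only if its complement has a circular-arc model in which no two arcs
cover the circle. Second, it is an interval bigraph if and only if its vertices can be linearly
ordered without the following {\em forbidden pattern}: $a<b<c$, where $a,b$ have the same color, $ac$
is an edge, and $bc$ is not.

Recognition has been regarded as polynomial since M\"uller \cite{muller} published a dynamic program
with running time $O(nm^6(n+m)\log n)$. According to \cite{ksu}, an error was later found in that
paper, and a revised version states the bound $O(n^5m^6\log n)$. Rafiey \cite{rafiey} used the ordering
characterization to state the bound $O(nm)$, and M\"uller and Rafiey \cite{mr} state the same bound
for the more general interval $k$-graphs with a given partition.

We do not give a simpler proof of the $O(nm)$ bound. We show instead that any proof of it would prove
$\mathrm{P}=\mathrm{NP}$.

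\begin{theorem}\label{main}
It is NP-complete to decide whether a connected bigraph is an interval bigraph.
\end{theorem}

Hence none of the algorithms above is both correct and polynomial, unless $\mathrm{P}=\mathrm{NP}$. We
have not located the faulty step in M\"uller's dynamic program. For Rafiey's algorithm we locate it in
Section \ref{sec:pair}, where we prove the following unconditional statement. All references to the
details of \cite{rafiey} are to its arXiv text.

\begin{theorem}\label{counter}
There is a connected bigraph on $30$ vertices that is not an interval bigraph and is accepted by a run
of Algorithm 1 of \cite{rafiey}.
\end{theorem}

The only outside result needed for Theorem \ref{main} is the NP-completeness of planar monotone
rectilinear 3-SAT, due to de Berg and Khosravi \cite{bk}. Our gadgets use two classical ideas. The
variable gadget rests on the fact that a four-cycle is not an interval graph; this is also what lies
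behind the {\em exobiclique} obstructions of \cite{hh}. The clause gadget is analyzed by the
asteroidal triple argument of Lekkerkerker and Boland \cite{lb}. The proof of Theorem \ref{main} does
not depend on Sections \ref{sec:example} and \ref{sec:pair}.

\section{Basic definitions and properties}

A clause is {\em positive} if none of its literals is negated, and {\em negative} if all of them are.
A formula in conjunctive normal form is {\em monotone} if each clause is nonempty and is positive or
negative.

\begin{theorem}[de Berg and Khosravi \cite{bk}]\label{sat}
Satisfiability is NP-complete for monotone formulas with at most three literals per clause that are
given with a crossing-free drawing of the following kind. The variables are disjoint segments of a
horizontal line. Each positive clause is a horizontal segment above the line, each negative clause is
a horizontal segment below it, and each clause is joined to its variables by vertical segments.
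\end{theorem}

Clauses with fewer than three variables cannot be excluded here \cite{pilz}, and our construction
allows clauses of every size. We need only the trace that the drawing leaves on the line.

\begin{dfn}[layout]
Let $\varphi$ be a monotone formula on variables $x_1,\dots,x_N$. A {\em layout} of $\varphi$ consists of
\begin{itemize}
\item disjoint closed intervals $X_1,\dots,X_N$ with integer ends, listed from left to right and
called {\em cells};
\item for each clause $C$, a set $F_C$ of integers called its {\em feet}, one in the interior of
$X_t$ for each variable $x_t$ of $C$.
\end{itemize}
Two distinct clauses of the same sign must have no common foot and must not {\em interleave}: there are
no $f_1<f_2<f_3<f_4$ such that $f_1,f_3$ are feet of one clause and $f_2,f_4$ are feet of the other.
\end{dfn}

A drawing as in Theorem \ref{sat} gives a layout. The cells are the variable segments, slightly
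lengthened, and the feet are the points where the vertical segments reach the line. Clauses of the same
sign do not interleave, since two curves in a half-plane whose ends alternate along its boundary must
meet. Only the order of the coordinates matters, so we may replace them by their ranks.

By adding two unused variables at each end, we always assume that $x_1,x_2,x_{N-1},x_N$ occur in no
clause.

\section{The reduction}

\textbf{Overview.} Over each cell we place a complete bipartite graph. Its white intervals may leave a
gap, or its black intervals may, but not both. This choice is the value of the variable. Each positive
clause gets a black vertex that has to fit into a white gap at one of its variables, and each negative
clause gets a white vertex that has to fit into a black gap.

\medskip

Fix a monotone formula $\varphi$ with a layout. The bigraph $H_\varphi$ has {\em frame vertices} and
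{\em probes}. Each frame vertex $v$ comes with a {\em base interval} $J(v)$.

\begin{dfn}[vertices]
The frame vertices are the following.
\begin{itemize}
\item For $1\le t<N$, two {\em rungs}: a white vertex $w_t$ and a black vertex $b_t$. Both have base
interval $[\max X_t,\ \min X_{t+1}]$.
\item For each clause $C$, with feet $f_1<\dots<f_r$, a {\em roof} $a_C$ and {\em links}
$g_{C,1},\dots,g_{C,r-1}$, where
\[
J(a_C)=[f_1,f_r],\qquad J(g_{C,j})=[f_j+\tfrac12,\ f_{j+1}-\tfrac12].
\]
These vertices are white if $C$ is positive, and black if $C$ is negative.
\end{itemize}
In addition, each clause $C$ has one {\em probe} $z_C$, whose color is opposite to that of $a_C$.
\end{dfn}

The {\em support} of a frame vertex $v$ is $\sigma(v)=\{t : J(v)\cap X_t\neq\emptyset\}$. It is a set
of consecutive integers, and both ends of $J(v)$ lie in cells. For instance,
$\sigma(w_t)=\sigma(b_t)=\{t,t+1\}$.

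\begin{dfn}[edges]
Two frame vertices of opposite colors are adjacent if and only if their supports intersect. A probe
$z_C$ is adjacent to a frame vertex $v$ of the opposite color if and only if $F_C\subseteq J(v)$.
No two probes are adjacent.
\end{dfn}

The bigraph $H_\varphi$ is connected: the rungs induce a connected subgraph, every roof and link is
adjacent to a rung, and $z_C$ is adjacent to $a_C$. Planarity is used only through the next lemma.

\begin{lemma}\label{allornone}
If $v$ is a frame vertex whose color is opposite to that of $z_C$, then $J(v)$ contains all of the feet
of $C$ or none of them. It contains none if $v$ is a rung or a link of $C$.
\end{lemma}

\pf The base interval of a rung contains no interior point of a cell. The roof of $C$ contains all feet
of $C$, and the links of $C$ contain none. Otherwise $v$ is the roof or a link of another clause $C'$ of
the same sign. The feet of $C$ are integers that are not feet of $C'$. So there are feet $f\le f'$ of
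$C'$ such that a foot of $C$ lies in $J(v)$ exactly when it lies strictly between $f$ and $f'$. If one
foot of $C$ did so and another did not, then $C$ and $C'$ would interleave. \qed

\section{Example}\label{sec:example}

Let $N=7$, and consider
\[
\varphi_0=(x_3\vee x_4)\wedge(x_4\vee x_5)\wedge(x_3\vee x_5)\wedge
(\bar x_3\vee \bar x_4)\wedge(\bar x_4\vee \bar x_5)\wedge(\bar x_3\vee \bar x_5).
\]
This formula asks for two of $x_3,x_4,x_5$ to be true and two to be false, so it is unsatisfiable. We
name a clause by the indices of its variables. For a layout take $X_t=[4t,4t+3]$ and, for both signs,
\[
F_{34}=\{14,17\},\qquad F_{45}=\{18,21\},\qquad F_{35}=\{13,22\}.
\]
The two colors then have the same base intervals, shown in Figure \ref{fig:base}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=0.5cm,y=0.6cm]
\foreach \t in {1,...,7}{
  \fill[black!10] (4*\t,-0.5) rectangle (4*\t+3,4.9);
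  \node at (4*\t+1.5,-1.1) {$X_{\t}$};}
\foreach \t in {1,...,6}{\draw[very thick] (4*\t+3,0)--(4*\t+4,0);}
\foreach \f in {13,14,17,18,21,22}{\draw[dotted] (\f,-0.5)--(\f,4.9);}
\draw[very thick] (14.5,1)--(16.5,1) (18.5,1)--(20.5,1)
  (14,2)--(17,2) (18,2)--(21,2) (13.5,3)--(21.5,3) (13,4)--(22,4);
\node at (15.5,1.4) {\small $g_{34}$}; \node at (19.5,1.4) {\small $g_{45}$};
\node at (15.5,2.4) {\small $a_{34}$}; \node at (19.5,2.4) {\small $a_{45}$};
\node at (15.5,3.4) {\small $g_{35}$}; \node at (15.5,4.4) {\small $a_{35}$};
\end{tikzpicture}
\caption{The base intervals of one color for $\varphi_0$. The rungs form the bottom row, and the dotted
lines mark the feet.}
\label{fig:base}
\end{figure}

Each color class of $H_{\varphi_0}$ has six rungs, three roofs, three links and three probes, so there
are $30$ vertices in all. The biadjacency matrix is given below, with the columns in the same order as
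the rows.
\[
\begin{array}{r|ccc}
\text{rung }1 & 110000 & 000000 & 000\\
\text{rung }2 & 111000 & 110011 & 000\\
\text{rung }3 & 011100 & 111111 & 000\\
\text{rung }4 & 001110 & 111111 & 000\\
\text{rung }5 & 000111 & 001111 & 000\\
\text{rung }6 & 000011 & 000000 & 000\\ \hline
a_{34} & 011100 & 111111 & 100\\
g_{34} & 011100 & 111111 & 000\\
a_{45} & 001110 & 111111 & 010\\
g_{45} & 001110 & 111111 & 000\\
a_{35} & 011110 & 111111 & 111\\
g_{35} & 011110 & 111111 & 110\\ \hline
z_{34} & 000000 & 100011 & 000\\
z_{45} & 000000 & 001011 & 000\\
z_{35} & 000000 & 000010 & 000
\end{array}
\]
This is the bigraph of Theorem \ref{counter}.

\section{Correctness of the reduction}

\subsection{From an assignment to a representation}

Fix a truth assignment, and call the cell $X_t$ true or false according to the value of $x_t$. Define
intervals as follows.
\begin{itemize}
\item For a white frame vertex $v$, let $I(v)$ be the union of $J(v)$ and all false cells that meet it.
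\item For a black frame vertex $v$, let $I(v)$ be the union of $J(v)$ and all true cells that meet it.
\item For a satisfied clause $C$, choose any true literal of $C$, and let $I(z_C)$ consist of the
corresponding foot alone.
\end{itemize}

\begin{lemma}\label{build}
These intervals represent the subgraph of $H_\varphi$ induced by the frame vertices and the probes of
the satisfied clauses.
\end{lemma}

\pf Let $u,v$ be frame vertices of opposite colors. If $t\in\sigma(u)\cap\sigma(v)$, then one of
$I(u),I(v)$ contains $X_t$ and the other meets $X_t$, so they intersect. If the supports are disjoint,
then so are $I(u)$ and $I(v)$, because each lies in the convex hull of the cells of its own support.

Now let $C$ be a satisfied positive clause, so that $z_C$ is black and $I(z_C)=\{f\}$ lies in a true
cell. A white frame vertex $v$ was enlarged only by false cells. Hence, by Lemma \ref{allornone},
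\[
f\in I(v)\iff f\in J(v)\iff F_C\subseteq J(v)\iff v\text{ is adjacent to }z_C .
\]
The white probes lie in false cells, so they miss $f$. Negative clauses are symmetric. \qed

\subsection{From a representation to an assignment}

Now let $I$ be an arbitrary interval representation of $H_\varphi$.

\begin{dfn}[gap]
The variable $x_t$ has a {\em white gap} if there are white frame vertices $u,u'$ with
$t\in\sigma(u)\cap\sigma(u')$ and $I(u)\cap I(u')=\emptyset$. A {\em black gap} is defined in the same way.
\end{dfn}

\begin{lemma}\label{variable}
No variable has both a white gap and a black gap.
\end{lemma}

\pf Suppose that $t$ is in the supports of white vertices $u,u'$ and black vertices $v,v'$, with $I(u)$
entirely to the left of $I(u')$, and $I(v)$ entirely to the left of $I(v')$. Both $uv'$ and $u'v$ are
edges, so there are points $y\in I(u)\cap I(v')$ and $y'\in I(u')\cap I(v)$. The white intervals give
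$y<y'$, and the black intervals give $y'<y$. \qed

\begin{lemma}\label{clause}
Every positive clause contains a variable with a white gap, and every negative clause contains a
variable with a black gap.
\end{lemma}

\pf By symmetry let $C$ be positive, so that $a_C$ is white and $z_C$ is black. Let
$i=t_1<\dots<t_r=k$ be the indices of its variables. Then $3\le i\le k\le N-2$ and
$\sigma(a_C)=\{i,\dots,k\}$. Using three edges of $H_\varphi$, choose points
\[
p\in I(b_{i-2})\cap I(w_{i-2}),\qquad s\in I(a_C)\cap I(z_C),\qquad q\in I(b_{k+1})\cap I(w_{k+1}).
\]
A frame vertex whose interval contains $p$ is adjacent to $b_{i-2}$ or to $w_{i-2}$, so its support meets
$\{i-2,i-1\}$. Likewise, if its interval contains $q$, then its support meets $\{k+1,k+2\}$.

The vertices $w_{i-2},b_{i-1},a_C$ form a path, and their supports contain no index above $k$. So the
union of their intervals is an interval that contains $p$ and $s$ but not $q$. The vertices
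$a_C,b_k,w_{k+1}$ form a path, and their supports contain no index below $i$. So the union of their
intervals is an interval that contains $s$ and $q$ but not $p$. It follows that $s$ lies strictly between
$p$ and $q$.

Consider the sequence
\[
b_{i-2},\quad w_{i-1},\ g_{C,1},\ \dots,\ g_{C,r-1},\ w_k,\quad b_{k+1}.
\]
Its two black members are not adjacent to $a_C$. Its white members are not adjacent to $z_C$, by Lemma
\ref{allornone}. Hence none of their intervals contains $s$. The first interval contains $p$ and the last
contains $q$, so some two consecutive members have disjoint intervals. Since $b_{i-2}w_{i-1}$ and
$w_kb_{k+1}$ are edges, both of these members are white. There are $r$ consecutive white pairs, and both
vertices of the $j$th pair have $t_j$ in their support. Thus some $x_{t_j}$ has a white gap. \qed

\begin{theorem}\label{equiv}
$H_\varphi$ is an interval bigraph if and only if $\varphi$ is satisfiable.
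\end{theorem}

\pf A satisfying assignment gives a representation of all of $H_\varphi$, by Lemma \ref{build}.
Conversely, given a representation, make a variable true exactly when it has a white gap. By Lemma
\ref{clause}, every positive clause is satisfied, and every negative clause contains a variable with a
black gap. That variable is false by Lemma \ref{variable}. \qed

\section{Structural properties of the pair-digraph of $H_\varphi$}\label{sec:pair}

We recall the notions of \cite{rafiey}. The vertices of the {\em pair-digraph} $H^+$ of a bigraph $H$ are
the ordered pairs of distinct vertices of $H$. Its arcs are
\begin{itemize}
\item $(u,v)\to(u',v)$, where $u,v$ have the same color, $uu'$ is an edge, and $u'v$ is not;
\item $(u,v)\to(u,v')$, where $u,v$ have opposite colors, $vv'$ is an edge, and $uv$ is not.
\end{itemize}
If $(u,v)\to(u',v')$ is an arc, then so is $(v',u')\to(v,u)$. So reversing all pairs of a strong component
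$S$ gives a strong component $S'$, its {\em couple}. By a {\em component} we mean a strong component with
more than one pair. A {\em circuit} is a set of pairs $(v_0,v_1),(v_1,v_2),\dots,(v_\ell,v_0)$. The
{\em envelope} of a set of pairs is its closure under transitivity and under following arcs of $H^+$.

Algorithm 1 of \cite{rafiey} proceeds as follows.
\begin{enumerate}
\item It rejects if $S=S'$ for some component $S$.
\item For each couple $S,S'$ in turn, it selects one member, together with its out-neighbors. Which member
is tried first is unspecified. The other is tried only if the first creates a circuit, and the algorithm
rejects if both do.
\item It computes the envelope of the selection. If this contains a circuit, it revises the selection once,
and rejects if the new envelope also contains a circuit.
\item It adds remaining pairs one at a time and returns an ordering. This step never rejects.
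\end{enumerate}

In this section $H=H_\varphi$, where {\em every clause of $\varphi$ has at least two variables}. We show
that $H$ can pass the first three steps whether or not $\varphi$ is satisfiable. To do so we record where
each interval of Lemma \ref{build} may end.

\begin{dfn}[position]
A {\em position} of a vertex is a literal together with a point, as follows.
\begin{itemize}
\item The positions of $z_C$ are the literals of $C$, each with its foot.
\item For a frame vertex $v$, let $t=\max\sigma(v)$. The right end of the interval $I(v)$ of Lemma
\ref{build} depends only on the value of $x_t$. The positions of $v$ are $x_t$ and $\bar x_t$, each with
the right end obtained when that literal is true.
\end{itemize}
Two positions {\em conflict} if their literals are complementary. The point of a position $\pi$ is denoted
by $\rho(\pi)$.
\end{dfn}

The point of a position lies in the cell of its variable. Every vertex has at least two positions, and
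their literals are distinct, so a given position conflicts with at most one of them. If we choose pairwise
non-conflicting positions for some vertices, then Lemma \ref{build} represents the subgraph they induce
with the chosen points as right ends.

Let $D$ be the set of pairs $(u,v)$ of distinct vertices such that $\rho(\pi_u)<\rho(\pi_v)$ for all
non-conflicting positions $\pi_u$ of $u$ and $\pi_v$ of $v$.

\begin{lemma}\label{closed}
$D$ is a strict partial order, and no arc of $H^+$ leaves $D$.
\end{lemma}

\pf Any two vertices have non-conflicting positions, so $D$ never contains both $(u,v)$ and $(v,u)$. It
remains to show, for distinct vertices $u,v,y$, that $D$ obeys the following three rules.
\begin{enumerate}
\item[(a)] From $(u,y)$ and $(y,v)$, infer $(u,v)$.
\item[(b)] From $(y,v)$, infer $(u,v)$, provided that $(y,v)\to(u,v)$.
\item[(c)] From $(u,y)$, infer $(u,v)$, provided that $(u,y)\to(u,v)$.
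\end{enumerate}
In any representation of the subgraph induced by $u,v,y$, the strict order of the right ends
$e_u,e_v,e_y$ obeys these rules. This is clear for (a). If (b) failed, then $e_y<e_v\le e_u$. Since $I(u)$
meets $I(y)$, it would contain $e_v$, although $u,v$ are non-adjacent and of opposite colors. If (c)
failed, then $e_v\le e_u<e_y$. Since $I(y)$ meets $I(v)$, it would contain $e_u$, although $u,y$ are
non-adjacent and of opposite colors.

Suppose now that the premises of a rule are in $D$ but $(u,v)\notin D$. Choose non-conflicting positions
$\pi_u,\pi_v$ with $\rho(\pi_u)\ge\rho(\pi_v)$. If some position of $y$ conflicted with neither of them,
we would obtain a representation violating the rule. So $y$ has exactly two positions: one, $\pi'_u$,
conflicts only with $\pi_u$, and the other, $\pi'_v$, conflicts only with $\pi_v$.

The literals of $\pi_u$ and $\pi_v$ are therefore distinct. They are not complementary, so they belong to
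different variables. Hence the cell containing $\rho(\pi_v)$ and $\rho(\pi'_v)$ lies strictly to the left
of the cell containing $\rho(\pi_u)$ and $\rho(\pi'_u)$. Now $\pi_u,\pi'_v$ show that $(u,y)\notin D$, and
$\pi'_u,\pi_v$ show that $(y,v)\notin D$. Each rule has one of these pairs as a premise, a contradiction.
\qed

\begin{lemma}\label{complete}
For every component $S$ of $H^+$, either $S\subseteq D$ or $S'\subseteq D$.
\end{lemma}

\pf By Lemma \ref{closed}, it suffices to find a pair in $S$ whose two vertices are comparable in $D$.

We begin as in \cite[Lemma 2.6]{rafiey}. Every arc changes the color of exactly one entry, so $S$ contains
a pair $(u,v)$ of vertices of the same color. This pair has an out-neighbor $(u',v)$ and an in-neighbor
$(u,v')$. Then $uu',vv'$ are edges and $u'v,uv'$ are not, and so $S$ contains the cycle
\[
(u,v)\to(u',v)\to(u',v')\to(u,v')\to(u,v).
\]
If $u'$ and $v$ are both frame vertices, then their supports are disjoint, so they are comparable in $D$.
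The same holds for $u$ and $v'$.

Otherwise each of $\{u',v\}$ and $\{u,v'\}$ contains a probe. Probes are non-adjacent, so these probes are
$u,v$ or $u',v'$. By symmetry let $u=z_C$ and $v=z_{C'}$. By Lemma \ref{allornone}, $J(u')$ contains $F_C$
and misses $F_{C'}$, while $J(v')$ contains $F_{C'}$ and misses $F_C$. Hence all feet of one clause precede
all feet of the other, and $u,v$ are comparable in $D$. \qed

\noindent\textbf{Proof of Theorem \ref{counter}: }
Let $H=H_{\varphi_0}$ be the bigraph of Section \ref{sec:example}. It is not an interval bigraph, by
Theorem \ref{equiv}. By Lemmas \ref{closed} and \ref{complete}, no component equals its couple, so step 1
does not reject. In step 2, let the algorithm try first the member of each couple that lies in $D$. By Lemma
\ref{closed}, every set formed in steps 2 and 3 is a subset of $D$, and so contains no circuit. The run
therefore reaches step 4 and accepts. \qed

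This locates a gap in \cite{rafiey}. Theorem 9.1 of that paper is used to conclude that the circuit-free
envelope reached in step 3 extends to an ordering without forbidden patterns. For $H_{\varphi_0}$ there is
no such ordering. The proof of that theorem examines the arcs leaving a newly added pair, but not the arcs
leaving the further pairs that transitivity then forces.

\section{Complexity and consequences}

\noindent\textbf{Proof of Theorem \ref{main}: }
Only the order of the ends matters in a representation, so they can be taken from $\{1,\dots,2n\}$. Hence
the problem is in NP. For a formula $\varphi$ with a layout, the connected bigraph $H_\varphi$ has
$2(N-1)+\sum_C(|C|+1)$ vertices and can be constructed in polynomial time. NP-hardness follows from Theorems
\ref{sat} and \ref{equiv}. \qed

In particular, unless $\mathrm{P}=\mathrm{NP}$, the algorithm of \cite{rafiey} cannot be repaired by a
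polynomial-time rule for its choices, or by checking the ordering it returns.

The hardness carries over to three related classes. A digraph is an {\em interval digraph} if each vertex $v$
can be given intervals $S_v,T_v$ so that $uv$ is an arc exactly when $S_u$ meets $T_v$. A {\em normal
circular-arc graph} is the intersection graph of a family of arcs of a circle, no two of which cover the
circle. A graph is an {\em interval $k$-graph} if it has a partition into $k$ independent sets, and an
interval for each vertex, such that vertices in different parts are adjacent exactly when their intervals meet.

\begin{cor}
Recognition is NP-complete for each of the following classes:
\begin{enumerate}
\item[(i)] interval digraphs;
\item[(ii)] normal circular-arc graphs, even among complements of bipartite graphs;
\item[(iii)] interval $k$-graphs, for every fixed $k\ge2$, whether or not the partition is given.
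\end{enumerate}
\end{cor}

\pf Membership in NP follows as above. Let $H$ be a connected bigraph with at least one edge.

For (i), direct every edge from black to white. If the result is an interval digraph, then the intervals
$S_b$ of the black vertices and $T_w$ of the white vertices represent $H$. Conversely, a representation of $H$
supplies these intervals, and all $T_b$ and $S_w$ can be taken to be distinct points outside them.

For (ii), take the complement of $H$ and apply the first characterization of Hell and Huang stated in the
introduction.

For (iii), add $k-2$ new vertices, each adjacent to all other vertices. Each new vertex must form a part by
itself. As $H$ is connected, the other two parts are its color classes. The new vertices can all be given an
interval containing every other interval. So the resulting graph is an interval $k$-graph exactly when $H$ is
an interval bigraph. \qed

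Part (iii) answers, for every fixed $k\ge 2$, the question in \cite{mr} on the complexity of recognition when
the partition is not given.

\end{document}
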